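\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Cr}{{\mathfrak C}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Souls and the turn angle]
{Souls and the turn angle in rotationally symmetric planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belegradek, Choi and Innami
that the souls of a rotationally symmetric plane of nonnegative
curvature form a closed ball. Their equation for the radius, known for
von Mangoldt planes, turns out to need no monotonicity of the curvature.
We also reprove their theorem on smoothing cones, and extend it to
cylinders.
\end{abstract}
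\maketitle

\section{Introduction}

Let $M_m$ be the plane with a smooth complete metric
$dr^2+m^2(r)\,d\theta^2$ and origin $o$. Its curvature is $G_m=-m''/m$,
and $M_m$ is called {\it von Mangoldt\,} when $G_m$ is non-increasing
in $r$. Write $\Cr_m$ for the set of {\it critical points of infinity},
that is, of points $q$ such that every direction at $q$ is within
$\frac{\pi}{2}$ of the direction of a ray from $q$. When $G_m\ge 0$, the
Cheeger-Gromoll construction assigns to each basepoint a point of $M_m$,
and the points so obtained are the {\it souls}.

Belegradek, Choi and Innami~\cite{BCI} determined $\Cr_m$ and the set of
souls when $G_m\ge 0$; see also~\cite{Cho}. We derive their results from
a criterion in terms of
\begin{equation}\label{form: T}
T(x):=\int_x^\infty\frac{m(x)\,dr}{m(r)\sqrt{m^2(r)-m^2(x)}}
\in(0,\infty],\qquad x>0.
\end{equation}
This is the turn angle of a geodesic that starts tangent to the parallel
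$r=x$.

\begin{thm}\label{thm: criterion}
Suppose $G_m\ge 0$. Then $o$ is a soul and lies in $\Cr_m$, and for
$q\neq o$ the following are equivalent:
\[
\textup{(a)}\ q\text{ is a soul};\qquad
\textup{(b)}\ q\in\Cr_m;\qquad
\textup{(c)}\ T(r(q))\le\pi.
\]
\end{thm}

Elementary properties of $T$ then give the following.

\begin{thm}\label{thm: ball}
Suppose $G_m\ge 0$.
\begin{enumerate}
\item[\textup{(i)}] The set $\Cr_m$, which is also the set of souls, is
a closed ball about $o$ of radius $R_m\in[0,\infty]$.
\item[\textup{(ii)}] $R_m>0$ if and only if
$\int_1^\infty m^{-2}<\infty$.
\item[\textup{(iii)}] $R_m<\infty$ if and only if
$m'(\infty)<\frac12$.
\item[\textup{(iv)}] If $R_m<\infty$, then $m'(\rho)=\frac12$ has a
solution, and every solution exceeds $R_m$. If moreover $M_m$ is von
Mangoldt, then the solution $\rho$ is unique and $G_m(\rho)>0$.
\item[\textup{(v)}] If $0<R_m<\infty$, then $R_m$ is the only solution
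of $T(x)=\pi$.
\end{enumerate}
\end{thm}

These statements contain Theorems 1.3 and 1.7 of~\cite{BCI}. There
condition (c), part (v), and all of part (iv) are treated only for von
Mangoldt planes.

The proof in~\cite{BCI} obtains (i) and (iii) from the Gauss-Bonnet and
splitting theorems, and (ii) from Tanaka's theorem on poles~\cite{Tan-a}.
For (iv) and (v) it needs the structure of the cut locus of a von
Mangoldt plane~\cite{Ele, Tan-b}, and for (v) also the derivative of a
singular integral. Souls are found there in four cases, using focal
points and a continuity argument for Busemann functions. We use none of
these tools. The new ingredient is Proposition~\ref{prop: rays}(1), which
comes down to the fact that $\sin\alpha/\sin t\alpha$ decreases in
$\alpha$ when $0<t<1$. Beyond basic facts on geodesics, we quote only
the soul construction and the convexity of Busemann functions.

Several ideas are taken from~\cite{BCI}: the monotonicity of $T$ via a
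change of variables (Proposition 4.1 there), the use of segments ending
on the opposite meridian (Lemma 3.16), and the realization of certain
souls as midpoints of radial segments (Case 4 in the proof of
Theorem 1.7). That souls are critical points of infinity is known in
general~\cite{Mae, Men}; we include a short argument for $M_m$.

The remaining result announced in the abstract of~\cite{BCI} is that
cones have von Mangoldt smoothings. It too has a brief proof,
independent of the above.

\begin{thm}\label{thm: cones}
For each $s\in[0,1]$ some von Mangoldt plane $M_m$ has $m'=s$ on
$[2,\infty)$.
\end{thm}

For $s>0$ this is \cite[Theorem 1.11]{BCI}. The case $s=0$, a capped
cylinder, was left open there.

\medskip
{\bf Structure of the paper.}
Section~\ref{sec: notations} fixes notation and recalls the soul
construction. In Section~\ref{sec: rays} we relate $T$ to the directions
of rays. Theorems~\ref{thm: criterion} and~\ref{thm: ball} are proved in
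Section~\ref{sec: souls}, and Theorem~\ref{thm: cones} in
Section~\ref{sec: cones}.

\section{Notations and conventions}\label{sec: notations}

Until Section~\ref{sec: cones} we assume $G_m\ge 0$. Thus $m$ is concave
and positive on $(0,\infty)$, so $m'$ is non-increasing from $m'(0)=1$
to $m'(\infty)\ge 0$. If $m$ is unbounded, then $m'>0$, and we let
$\ell$ be the derivative of the inverse function of $m$:
\[
\ell(m(r))=1/m'(r).
\]
This is a smooth non-decreasing function on $[0,\infty)$ with
$\ell(0)=1$.

Geodesics have unit speed, and a {\it segment\,} is a minimizing
geodesic. The {\it axis\,} is the geodesic $a\colon\R\to M_m$ such that
$a(t)$ has polar coordinates $(t,0)$ for $t>0$. After a rotation, any
point other than $o$ is $a(x)$ with $x>0$. The coordinate $\theta$ of a
point is taken in $[-\pi,\pi]$, and {\it mirror image\,} refers to the
isometry $\theta\mapsto-\theta$, whose fixed set is the axis. For a
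geodesic $\sigma$ with $\sigma(0)\neq o$, its {\it initial angle\,} is
$\kappa_\sigma:=\angle(\dot\sigma(0),\partial_r)\in[0,\pi]$. The outward
meridian from $a(x)$ is a ray of initial angle $0$.

We need the following from~\cite{CG}; see also~\cite[Section V.3]{Sak}.
The Busemann function
$b_\gamma(p):=\lim_{s\to\infty}\,(s-d(p,\gamma(s)))$ of a ray $\gamma$
is $1$-Lipschitz and convex along geodesics. Given a basepoint $v$, put
\[
f_v:=\sup\{b_\gamma:\gamma\text{ is a ray from }v\},
\qquad C_v:=\{f_v\le 0\}.
\]
So $C_v$ is what remains after deleting the horoballs $\{b_\gamma>0\}$.
It is compact and totally convex, and it contains $v$. Starting with
$C_v$, one repeatedly replaces a convex set that has nonempty (relative)
boundary by the set of its points farthest from that boundary. The
process ends with the soul $S_v$, a closed submanifold homotopy
equivalent to $M_m$, and hence a point.

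\section{Turn angle and initial angles of rays}\label{sec: rays}

If $m$ is unbounded, the substitution $\sin\kappa=m(x)/m(r)$
turns~\eqref{form: T} into
\begin{equation}\label{form: T via l}
T(x)=\int_0^{\pi/2}\ell\Big(\frac{m(x)}{\sin\kappa}\Big)\,d\kappa .
\end{equation}

\begin{lem}\label{lem: T}
The function $T$ is non-decreasing, and
$T(\infty)=\frac{\pi}{2m'(\infty)}\in(0,\infty]$.
If $\int_1^\infty m^{-2}=\infty$, then $T\equiv\infty$. Otherwise $T$
is finite and continuous, $T(0+)=\frac{\pi}{2}$, and an equality
$T(z)=T(x)$ with $z<x$ forces $T$ to be constant on $[z,\infty)$.
\end{lem}

\begin{proof}
If $m$ is bounded, then $T\equiv\infty$, $m'(\infty)=0$ and
$\int_1^\infty m^{-2}=\infty$. Let $m$ be unbounded. The first sentence
follows from~\eqref{form: T via l} and monotone convergence. The
integral~\eqref{form: T} converges at $r=x$ because $m'(x)>0$, and its
integrand is asymptotic to $m(x)\,m^{-2}(r)$ at infinity, which settles
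finiteness. For finite $T$, dominated convergence
in~\eqref{form: T via l} gives continuity and the value of $T(0+)$.
Finally, if $T(z)=T(x)<\infty$ with $z<x$, then
$\ell(u)=\ell\big(\frac{m(x)}{m(z)}u\big)$ for all $u\ge m(z)$. Being
monotone, $\ell$ is constant on $[m(z),\infty)$, so $T$ is constant on
$[z,\infty)$.
\end{proof}

The next lemma is a form of Clairaut's relation;
cf.~\cite[Section 7.1]{SST}.

\begin{lem}\label{lem: segments}
Let $m$ be unbounded. If a segment from $a(x)$ with initial angle
$\beta\in(0,\pi)$ ends at a point $p$ with $r(p)>x>0$, then
\[
\pi\ge|\theta(p)|=
\int_\e^\beta\ell\Big(\frac{m(x)\sin\beta}{\sin\kappa}\Big)\,d\kappa,
\]
where $\e\in(0,\frac{\pi}{2})$ is given by
$m(r(p))\sin\e=m(x)\sin\beta$.
\end{lem}

\begin{proof}
By symmetry we may assume that $\theta$ increases along the segment.
The total increase is at most $\pi$, for otherwise the segment would
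cross its mirror image at an interior point and stop minimizing. So the
increase equals $|\theta(p)|$. If $\kappa$ denotes the angle between the
segment and $\partial_r$, the geodesic equations give
\[
m(r)\sin\kappa=m(x)\sin\beta,\qquad \dot\kappa=-m'(r)\,\dot\theta .
\]
Hence $\kappa$ decreases, and
$d\theta=-\ell(m(x)\sin\beta/\sin\kappa)\,d\kappa$. The final value of
$\kappa$ is less than $\beta$ and has smaller sine, so it is acute and
equals $\e$.
\end{proof}

\begin{prop}\label{prop: rays}
Let $\sigma$ be a ray from $q=a(x)$, where $x>0$.
\begin{enumerate}
\item[\textup{(1)}] If $\kappa_\sigma\ge\frac{\pi}{2}$, then
$T(x)\le\pi$. If $\kappa_\sigma>\frac{\pi}{2}$, then $T(x)<\pi$.
\item[\textup{(2)}] Both converses hold if $\sigma$ is a limit of
segments from $q$ to points $p_i$ with $r(p_i)\to\infty$ and
$|\theta(p_i)|\to\pi$.
\end{enumerate}
\end{prop}

Rays as in (2) exist at every $q$: take a subsequential limit of
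segments from $q$ to $a(-i)$.

\begin{proof}
Set $\beta:=\kappa_\sigma$.

(1) Suppose first that $m$ is bounded. Joining $q$ to $\sigma(s)$ by a
curve that is affine in $(r,\theta)$ gives
$s^2\le(r(\sigma(s))-x)^2+\pi^2m(\infty)^2$ for large $s$. So the
non-decreasing function $s+x-r(\sigma(s))$, which vanishes at $s=0$,
tends to $0$. It is then identically zero, so $\beta=0$ and there is
nothing to prove.

Now let $m$ be unbounded and $\beta\ge\frac{\pi}{2}$. Choose segments
from $q$ with initial angles $\beta_i\in(0,\pi)$ tending to $\beta$, and
with endpoints $p_i$ tending to infinity. If $\beta<\pi$, initial pieces
of $\sigma$ will do. If $\beta=\pi$, take $p_i$ off the axis and close
enough to $\sigma(i)$; this works because $\sigma|_{[0,i]}$ is the only
segment from $q$ to $\sigma(i)$. Put
\[
\alpha:=\pi-\beta,\qquad \alpha_i:=\pi-\beta_i,\qquad
h(u):=\ell(m(x)u)-1,\qquad
\psi_\alpha(t):=\frac{\sin\alpha}{\sin t\alpha},
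\]
with $\psi_0(t):=1/t$. Note that $h$ is nonnegative and non-decreasing.
Lemma~\ref{lem: segments} says that
$\pi\ge\beta_i-\e_i+\int_{\e_i}^{\beta_i}h(\sin\alpha_i/\sin\kappa)\,d\kappa$.
With $\kappa=t\alpha_i$ this becomes
\[
\int_{\e_i/\alpha_i}^{\beta_i/\alpha_i}h(\psi_{\alpha_i}(t))\,dt
\le 1+\frac{\e_i}{\alpha_i},
\qquad\text{where}\quad
\frac{\e_i}{\alpha_i}\le\frac{\pi\sin\e_i}{2\sin\alpha_i}
=\frac{\pi\,m(x)}{2\,m(r(p_i))}\to 0 .
\]
Fatou's lemma yields $\int_0^{\beta/\alpha}h(\psi_\alpha(t))\,dt\le 1$,
where $\beta/0:=\infty$.

For $t\in(0,1)$ the number $\psi_\alpha(t)$ is strictly decreasing in
$\alpha\in[0,\frac{\pi}{2}]$. Indeed, its logarithmic derivative is
$(\alpha\cot\alpha-t\alpha\cot t\alpha)/\alpha$, and $u\cot u$ strictly
decreases on $(0,\pi)$. So~\eqref{form: T via l} gives
\[
\frac{2}{\pi}\,T(x)-1=\int_0^1 h(\psi_{\pi/2}(t))\,dt
\le\int_0^1 h(\psi_\alpha(t))\,dt
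\le\int_0^{\beta/\alpha}h(\psi_\alpha(t))\,dt\le 1,
\]
that is, $T(x)\le\pi$.

Suppose that $\beta>\frac{\pi}{2}$ and $T(x)=\pi$, so that equality holds
throughout. The first equality makes $h$ constant on each of the
nondegenerate intervals $[\psi_{\pi/2}(t),\psi_\alpha(t)]$ with $0<t<1$.
Their left endpoints fill $(1,\infty)$, so $h'=0$ there. Since
$\beta/\alpha>1$ and $\psi_\alpha(1)=1$, the second equality gives
$h(1)=0$. Thus $h=0$ on $[1,\infty)$ and $T(x)=\frac{\pi}{2}$, a
contradiction.

(2) Let $T(x)\le\pi$; in particular, $m$ is unbounded. We may assume
$\beta<\pi$. Then for large $i$ the segment to $p_i$ has initial angle
$\beta_i\in(0,\pi)$. As $\ell$ is non-decreasing,
Lemma~\ref{lem: segments} gives
$|\theta(p_i)|\le\int_0^{\beta_i}\ell(m(x)/\sin\kappa)\,d\kappa$, and in
the limit
\[
\pi\le T(x)+\int_{\pi/2}^{\beta}\ell\Big(\frac{m(x)}{\sin\kappa}\Big)\,d\kappa .
\]
Hence $\beta\ge\frac{\pi}{2}$, and $\beta>\frac{\pi}{2}$ if $T(x)<\pi$.
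\end{proof}

\section{Souls and critical points of infinity}\label{sec: souls}

An {\it asymptote\,} of a ray $\gamma$ from a point $p$ is a limit of
segments from $p$ to $\gamma(s_i)$, where $s_i\to\infty$. Asymptotes
exist from every point and are rays, and $\gamma$ is its own asymptote
from $\gamma(0)$. For completeness we prove two standard facts.

\begin{lem}\label{lem: busemann}\
\begin{enumerate}
\item[\textup{(1)}] If $\sigma$ is an asymptote of $\gamma$ from $p$,
then $b_\gamma(\exp_p w)\ge b_\gamma(p)+\langle w,\dot\sigma(0)\rangle$
for all $w\in T_pM_m$.
\item[\textup{(2)}] The soul $S_v$ is a minimum point of $f_v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a small $\delta>0$. In the limit, the triangle inequality gives
$b_\gamma\ge b_\gamma(p)+\delta-d(\,\cdot\,,\sigma(\delta))$, with
equality at $p$. The right side is smooth near $p$, with gradient
$\dot\sigma(0)$ at $p$. Hence the convex function
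$t\mapsto b_\gamma(\exp_p tw)$ has right derivative at least
$\langle w,\dot\sigma(0)\rangle$ at $0$.

(2) If $C_v$ has no interior points, then $f_v\ge 0$ everywhere, and
$S_v\in C_v$ is a minimum point. Otherwise note that $p\in C_v$ is at
distance $-b_\gamma(p)$ from the horoball of any ray $\gamma$ from $v$.
So $d(p,\partial C_v)=-f_v(p)$, and the next set in the construction is
the minimum set of $f_v$.
\end{proof}

In particular, if $t>0$ and $\sigma$ is an asymptote of $\gamma$ from
$a(t)$, then
\begin{equation}\label{form: slope}
b_\gamma(a(u))\ge b_\gamma(a(t))+(u-t)\cos\kappa_\sigma
\qquad\text{for all }u\in\R .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
All meridians are rays, so $o\in\Cr_m$ and $C_o=\{o\}$. Now let $q=a(x)$
with $x>0$.

(b)$\Leftrightarrow$(c).
If $q\in\Cr_m$, the definition applied to $-\partial_r$ gives a ray
from $q$ with initial angle $\ge\frac{\pi}{2}$. Conversely, such a ray,
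its mirror image and the outward meridian come within $\frac{\pi}{2}$ of
every direction, so $q\in\Cr_m$. By Proposition~\ref{prop: rays} such a
ray exists exactly when $T(x)\le\pi$.

(a)$\Rightarrow$(c).
Suppose $T(x)>\pi$. By Lemma~\ref{lem: T} there is $t\in(0,x)$ with
$T(t)>\pi$. All rays $\sigma$ from $a(t)$ have acute initial angles by
Proposition~\ref{prop: rays}(1), so by compactness
$\cos\kappa_\sigma\ge\eta$ for some fixed $\eta>0$.
Applying~\eqref{form: slope} to all rays from an arbitrary basepoint $v$,
we get $f_v(q)\ge f_v(a(t))+\eta(x-t)$. So $q\ne S_v$ by
Lemma~\ref{lem: busemann}(2).

(c)$\Rightarrow$(a). There are two cases.

{\bf Case 1.} Suppose $T(x)<\pi$. Proposition~\ref{prop: rays}(2) gives a
ray from $q$ with obtuse initial angle. By~\eqref{form: slope} its
horoball contains $a(u)$ for all $u<x$, while the horoball of the outward
meridian contains $a(u)$ for all $u>x$. So $C_q$ meets the axis only at
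$q$. The construction based at $q$ is invariant under
$\theta\mapsto-\theta$, so the point $S_q\in C_q$ lies on the axis. Thus
$S_q=q$.

{\bf Case 2.} Suppose $T(x)=\pi$. Let $z$ be the least solution of
$T=\pi$, and put $y:=2x-z$ and $v:=a(y)$. By Lemma~\ref{lem: T} we have
$T<\pi$ on $(0,z)$ and $T=\pi$ on $[z,y]$. It suffices to prove that
\[
C_v=a([z,y]),
\]
because then $S_v$ is the midpoint $q$ of this possibly degenerate
segment.

Let $t\in[z,y]$. By Proposition~\ref{prop: rays}(1) all rays from $a(t)$
have initial angle $\le\frac{\pi}{2}$. So~\eqref{form: slope} gives
$b_\gamma(a(t))\le b_\gamma(v)=0$ for each ray $\gamma$ from $v$, that
is, $a(t)\in C_v$.

For the opposite inclusion, the two parts of Proposition~\ref{prop: rays}
provide a ray $\xi$ from $v$ with $\kappa_\xi=\frac{\pi}{2}$. Apply
Lemma~\ref{lem: busemann}(1) at $v$ to $\xi$, to its mirror image, and to
the outward meridian. It shows that $C_v\subset a((-\infty,y])$, and that
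$b_\xi\ge 0$ on the axis. It remains to exclude $a(u)$ for $u<z$. Pick
$t$ with $\max(u,0)<t<z$. Lemma~\ref{lem: segments}, applied to initial
pieces of $\xi$, gives $|\theta(\xi(s))|\to T(y)=\pi$. Since $T(t)<\pi$,
an asymptote of $\xi$ from $a(t)$ has obtuse initial angle by
Proposition~\ref{prop: rays}(2). Now~\eqref{form: slope} gives
$b_\xi(a(u))>b_\xi(a(t))\ge 0$, so $a(u)\notin C_v$.
\end{proof}

\begin{rmk}
It is asked in~\cite[Remark 4.6]{BCI} whether the construction based at
$q\in\Cr_m$ always returns $q$. It does not. Let $m'=\frac12$ near
infinity, as in Theorem~\ref{thm: cones}, so that $T=\pi$ on
$[z,\infty)$. Case 2 shows that for $y>z$ the basepoint $a(y)$ produces
the soul $a(\frac{y+z}{2})$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm: ball}]
We combine Theorem~\ref{thm: criterion} with Lemma~\ref{lem: T}.

(i) The function $T$ is non-decreasing, and is either continuous or
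identically infinite. So there is $R_m\in[0,\infty]$ such that
$T(x)\le\pi$ exactly when $x\le R_m$.

(ii) We have $T(0+)=\frac{\pi}{2}$ if $\int_1^\infty m^{-2}<\infty$, and
$T\equiv\infty$ otherwise.

(iii) The radius $R_m$ is finite exactly when
$T(\infty)=\frac{\pi}{2m'(\infty)}$ exceeds $\pi$.

(iv) Since $m'(\infty)<\frac12<m'(0)$, a solution $\rho$ exists. If $m$
is bounded, then $T(\rho)=\infty$. If not, then $\ell\ge 2$ on
$[m(\rho),\infty)$ and $\ell>2$ near infinity, so $T(\rho)>\pi$
by~\eqref{form: T via l}. Either way $\rho>R_m$. In a von Mangoldt plane,
$G_m(\rho)=0$ would imply $G_m=0$ on $[\rho,\infty)$, and so
$m'(\infty)=\frac12$. Hence $G_m(\rho)>0$. Then $m''(\rho)<0$, so the
non-increasing function $m'$ equals $\frac12$ only at $\rho$.

(v) By continuity $T(R_m)=\pi$. A second solution would force $T=\pi$
near infinity, and then $R_m$ would be infinite.
\end{proof}

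\section{Smoothed cones and cylinders}\label{sec: cones}

As in~\cite[Section 5]{BCI}, we apply the intermediate value theorem to a
family of Jacobi equations. Our family consists of the multiples of one
compactly supported function; small multiples of such functions are
considered in~\cite[Appendix A]{BCI}.

\begin{proof}[Proof of Theorem~\ref{thm: cones}]
Fix a smooth non-increasing function $K$ on $[0,\infty)$ that equals $1$
on $[0,1]$ and $0$ on $[2,\infty)$. For $\lambda\ge 0$ let $m_\lambda$
solve
\[
m''+\lambda Km=0,\qquad m(0)=0,\quad m'(0)=1 .
\]
Then $m_\lambda'$ is constant on $[2,\infty)$, and on $[0,2]$ it depends
continuously on $\lambda$. The set of $\lambda$ for which $m'_\lambda$
has a zero in $[0,2]$ is closed, omits $0$, and contains
$\frac{\pi^2}{4}$. Let $\lambda_*$ be its least element.

For $\lambda\in[0,\lambda_*]$ we have $m_\lambda'\ge 0$, so $m_\lambda$
is positive on $(0,\infty)$, and hence concave. Near $o$ the metric
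defined by $m_\lambda$ is the standard one of constant curvature
$\lambda$. So $M_{m_\lambda}$ is a smooth complete plane, and its
curvature $\lambda K$ is non-increasing. The function $m'_{\lambda_*}$ is
nonnegative and non-increasing and has a zero in $[0,2]$, so
$m'_{\lambda_*}(2)=0$. Since $m_0'(2)=1$, the slope $m_\lambda'(2)$ takes
every value in $[0,1]$ as $\lambda$ runs over $[0,\lambda_*]$.
\end{proof}

\small
\begin{thebibliography}{Tan92b}

\bibitem[BCI12]{BCI}
I.~Belegradek, E.~Choi, and N.~Innami, \emph{Rays and souls in von
Mangoldt planes}, Pacific J. Math. \textbf{259} (2012), no.~2, 279--306.
Statement numbers refer to arXiv:1108.1515.

\bibitem[CG72]{CG}
J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds
of nonnegative curvature}, Ann. of Math. (2) \textbf{96} (1972),
413--443.

\bibitem[Cho12]{Cho}
E.~Choi, \emph{Rotationally symmetric planes in comparison geometry},
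Ph.D. thesis, Emory University, 2012.

\bibitem[Ele80]{Ele}
D.~Elerath, \emph{An improved Toponogov comparison theorem for
nonnegatively curved manifolds}, J. Differential Geom. \textbf{15}
(1980), no.~2, 187--216.

\bibitem[Mae75]{Mae}
M.~Maeda, \emph{On the total curvature of noncompact Riemannian
manifolds}, K\=odai Math. Sem. Rep. \textbf{26} (1974/75), 95--99.

\bibitem[Men97]{Men}
S.~J. Mendon\c{c}a, \emph{The asymptotic behavior of the set of rays},
Comment. Math. Helv. \textbf{72} (1997), no.~3, 331--348.

\bibitem[Sak96]{Sak}
T.~Sakai, \emph{Riemannian geometry}, Translations of Mathematical
Monographs, vol. 149, American Mathematical Society, 1996.

\bibitem[SST03]{SST}
K.~Shiohama, T.~Shioya, and M.~Tanaka, \emph{The geometry of total
curvature on complete open surfaces}, Cambridge Tracts in Mathematics,
vol. 159, Cambridge University Press, 2003.

\bibitem[Tan92a]{Tan-a}
M.~Tanaka, \emph{On a characterization of a surface of revolution with
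many poles}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{46} (1992),
no.~2, 251--268.

\bibitem[Tan92b]{Tan-b}
M.~Tanaka, \emph{On the cut loci of a von Mangoldt's surface of
revolution}, J. Math. Soc. Japan \textbf{44} (1992), no.~4, 631--641.

\end{thebibliography}

\end{document}
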